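\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}\DeclareMathOperator{\spin}{spin}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\BW}{\mathbb W}\newcommand{\BV}{\mathbb V}
\newcommand{\BD}{\mathbb D}\newcommand{\BI}{\mathbb I}
\newcommand{\FV}{\mathbf V}\newcommand{\FW}{\mathbf W}
\newcommand{\sfk}{\mathsf k}\newcommand{\sfD}{\mathsf D}
\newcommand{\sfI}{\mathsf I}\newcommand{\sfP}{\mathsf P}
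\newcommand{\sfM}{\mathsf M}\newcommand{\sfA}{\mathsf A}
\newcommand{\sfV}{\mathsf V}\newcommand{\sfW}{\mathsf W}
\newcommand{\sfS}{\mathsf S}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}\newcommand{\fo}{\mathfrak o}
\newcommand{\fp}{\mathfrak p}\newcommand{\fJ}{\mathfrak J}
\newcommand{\fC}{\mathfrak C}
\newcommand{\CH}{\mathcal H}\newcommand{\CS}{\mathcal S}
\newcommand{\CL}{\mathcal L}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Theta lifts and distinction: a direct proof]{Theta lifts of regular
supercuspidal representations and distinction: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
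We give a direct proof of two theorems of C.~Zhang: the description of the
equal rank theta lift of a regular supercuspidal representation of a
symplectic group, and the preservation of Galois distinction. The lift is
found by reducing one Lagrangian subspace modulo $\fp$. Uniqueness of the
quadratic space and distinction both follow from one property of the
coinvariants of the Weil representation. The proof applies to all $p\ge5$ and
to ramified quadratic extensions as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Overview}
Among the supercuspidal representations of Yu \cite{yu}, Kaletha \cite{kal}
singled out the regular ones, which are indexed by an elliptic maximal torus
and a character. Zhang \cite[Theorems 3.6 and 4.4]{zha} computed their theta
lifts from $\Sp_{2n}$ to $\Or_{2n}$, and proved that these lifts preserve
distinction for unramified Galois involutions. The first theorem is deduced
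there from Pan's depth-zero correspondence \cite{pan02} and from the main
theorem of Loke and Ma \cite{lm}. The latter is proved by analysing a single
block of eigenvalues and then making two inductions on the number of blocks,
one for occurrence and one for exhaustion. The second theorem also needs the
criterion for distinction of \cite{zha2}, which rests on the theory of Hakim
and Murnaghan \cite{hm}.

We prove both theorems without these results. Two observations replace them.

First, the tangent map to the orbit of a suitable vector $w\in\Hom(V,W)$
defines a Lagrangian subspace, by a count of dimensions over the $p$-adic
field. Its reduction is again Lagrangian, and this matches the Heisenberg
parts of the two types at all depths at once (Lemma \ref{lem.lag}).

Second, if $\BV$ is a non-split quadratic space of dimension $4n$, the lift to
$\Or(\BV)$ of the trivial representation of $\Sp_{2n}$ comes, up to a twist,
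from $\Sp_{2n-2}$ (Proposition \ref{prop.nonsplit}). Applied to
$V\oplus(-V_1)$, this shows that only one space carries a lift. Applied to a
restriction of scalars, it shows that this space descends.

The vector $w$ and the use of its stabilizer in a lattice model are due to
Loke and Ma. Splittings attached to lattices were compared with the standard
ones by Pan \cite{pan01}, and our use of characters of general linear groups
follows Stevens \cite{ste}. The space $V\oplus(-V_1)$ is a device of Kudla and
Rallis \cite{kr}. The closest work on distinction is that of Lu \cite{lu},
who uses the see-saw of Section \ref{sec.dist}, following Prasad \cite{pra}.
Lu treats lifts to split orthogonal groups and rules out a restriction of
scalars with four-dimensional anisotropic kernel. The case of a
two-dimensional kernel is the subject of a conjecture there; it is the case
we have to exclude for regular representations.

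\subsection*{Main results}
Let $\pi=\pi_{(S,\mu,j)}$ be a regular supercuspidal representation of
$\Sp(W)$, where $\dim W=2n$. Theorem \ref{thm.theta} states that $\pi$ lifts
to exactly one quadratic space $V$ of dimension $2n$, gives $V$ explicitly,
and identifies the lift as $\pi_{(S,\mu^{-1},j_\theta)}$. Theorem
\ref{thm.dist} states that, over a quadratic extension, a distinguished $\pi$
lifts to a space defined over the base field, and that the lift is
distinguished.

Three normalizations in \cite{zha} need care. The splitting over $\Or(V)$ is
not specified there, the printed depth-zero formula belongs to an additive
character of a different conductor, and the additive character in the second
theorem has to be Galois invariant. See Remarks \ref{rem.norm} and
\ref{rem.psi}.

\subsection*{Organization of the paper}
Section \ref{sec.prelim} states the results we quote and writes the
construction of Yu and Kaletha in matrices. The theta lift is computed in
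Section \ref{sec.theta}, and distinction is treated in Section
\ref{sec.dist}.

\subsection*{Assumptions}
The field $F$ is a finite extension of $\mathbb Q_p$ with $p\ge5$. This is
weaker than the assumptions of \cite{zha}.

\subsection*{Notation and convention}
We write $\fo,\fp,\sfk$ for the integers, maximal ideal and residue field of
$F$. The normalized valuation $\val$ is extended to $\bar F$, and $\sgn$ is
the quadratic character of $\sfk^\times$. Groups are identified with their
rational points. Until Section \ref{sec.dist}, the additive character $\psi$
is trivial on $\fp$ and nontrivial on $\fo$; changing $\psi$ amounts to
scaling the quadratic form. The dual of a lattice consists of the vectors
that pair with it into $\fp$. A minus sign before a space negates its form.

Quadratic spaces have even dimension, and $\chi_V$ is the discriminant
character of $V$. Let $\omega_{V,W}$ be the Weil representation of
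$\Sp(W)\times\Or(V)$ in which $\Or(V)$ acts linearly on the Schr\"odinger
model. For $\dim V=\dim W=2n$ define, by the Hilbert symbol and the spinor
norm,
\[
\xi(h)=\bigl((-1)^n,\spin h\bigr)_F\qquad(h\in\Or(V)).
\]
The lift $\theta_{V,W,\psi}$ is taken with respect to
$\omega_{V,W}\otimes\xi$. Finally, $W^\flat$ is a symplectic space of
dimension $2n-2$.

\section{Preliminaries}\label{sec.prelim}

\subsection{Weil representations}
For a symplectic space $\sfD$ over $\sfk$, let $\CH(\sfD)$ be the Heisenberg
representation, with operators $T(u)$, and let $\omega_\sfD$ be the Weil
representation on it. Our conventions, also used over $F$, are
\[
T(u)T(v)=\psi(\tfrac12\pair{u,v})\,T(u+v),\qquad
\omega(s)T(u)\omega(s)^{-1}=T(su).
\]
Orthogonal sums correspond to tensor products, and $-\sfD$ to the dual. We
use two facts over $\sfk$.

\begin{enumerate}
\item[(F1)] Let $\sfI\subset\sfD$ be Lagrangian. Each character of $T(\sfI)$
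occurs in $\CH(\sfD)$ on exactly one line. If $s\in\Sp(\sfD)$ has order prime
to $p$ and preserves $\sfI$ and one of these lines, it acts on that line by
$\sgn\det(s|\sfI)$.
\item[(F2)] Let $\sfW$ and $\sfV$ be a symplectic and a quadratic space given
by trace forms on the same product of fields, as in \S\ref{sub.triples}, and
let $\sfS$ be the common elliptic maximal torus. If $\nu$ is a character of
$\sfS$ in general position for $\Sp(\sfW)$, then the product
$\pm R_\sfS^{\Sp(\sfW)}(\nu)\otimes\pm R_\sfS^{\SO(\sfV)}(\nu^{-1})$ of
Deligne--Lusztig representations occurs in $\omega_{\sfV\otimes\sfW}$.
\end{enumerate}
For the invariant line, (F1) is the formula of the Schr\"odinger model
\cite{ger}. Any other $s$-stable line is its translate by $T(v)$ with $v$
fixed by $s$ modulo $\sfI$, and $v$ can be averaged to a fixed vector. Fact
(F2) is due to Srinivasan \cite{sri}; see also \cite{amr}, and
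\cite[\S3]{pan} for the removal of the condition on $|\sfk|$.

Over $F$, let $R(V,W)$ be the $\Or(V)$-module of $\Sp(W)$-coinvariants of
$\omega_{V,W}$. Besides Kudla's filtration, recalled in
\S\ref{sub.nonsplit}, we use the following general theorems.

\begin{enumerate}
\item[(T1)] The full lift of a supercuspidal representation of either group
is zero or irreducible. In a Witt tower it is supercuspidal only at the first
occurrence \cite{kud}, \cite[Ch.~3, IV.4]{mvw}.
\item[(T2)] $R(V,W)$ has finite length, and its irreducible subquotients have
cuspidal support on the minimal Levi subgroup. (This is in \cite{kud} for
quotients, and the Bernstein decomposition extends it to subquotients.)
\item[(T3)] In a Witt tower, $R(\cdot,W)$ is nonzero from some dimension on.
For the two towers of a given discriminant, these dimensions add up to
$2\dim W+4$ \cite{sz}.
\item[(T4)] Let $V$ be split. On the model $C_c^\infty(V^n)$ consider the
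functionals $I_\Lambda(f)=\int_{\Lambda^n}f$, for $\Lambda$ maximal isotropic
in $V$. They factor through $R(V,W)$ and have no common kernel there
\cite{ral}, \cite[Ch.~3, IV.7]{mvw}.
\end{enumerate}

\subsection{Regular elliptic triples}\label{sub.triples}
Put $G=\Sp(W)$. An embedding $j$ of a tame elliptic maximal torus $S$ in $G$
is given by a datum $(L,L^\circ,c)$. Here $L=\prod L_i$ is a product of tame
extensions of $F$, each with a nontrivial involution $y\mapsto\bar y$, the
fixed algebra is $L^\circ$, the element $c$ is invertible with $\bar c=-c$,
and
\[
W=L,\qquad \pair{y,z}_c=\Tr_{L/F}(cy\bar z),\qquad S=\{s\in L:s\bar s=1\}.
\]
For quadratic spaces one takes $\bar c=c$. Let $\Omega=\Hom_F(L,\bar F)$. For
$a\in\Omega$ write $y_a=a(y)$, and let $\bar a$ be $a$ composed with the
involution. Matrices are indexed by $\Omega$.

Let $(S,\mu,j)$ be a regular elliptic triple, and choose a Howe factorization
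\cite[\S\S3.6--3.7]{kal}. It consists of twisted Levi subgroups
$S\subset G^0\subset\dots\subset G^d=G$ and, for $k<d$, generic characters
$\phi_k$ of $G^k$ of depths $0<t_0<\dots<t_{d-1}$, trivial on the simply
connected cover of the derived group. One has $\mu=\mu_0\prod\phi_k|_S$ with
$\mu_0$ of depth zero. Regularity means that $S$ is maximally unramified in
$G^0$, and that the restriction of $\mu$ to the parahoric subgroup of $S$ has
trivial stabilizer in $N_{G^0}(S)/S$.

Each $G^k$ is the product of a symplectic group and a unitary group over a
product of fields $F_k\subset L$, the unitary group acting on $F_kL$. Thus
$\phi_k=\chi_k\circ\det_{F_k}$ for a character $\chi_k$ of the norm-one group
of $F_k$. Extend $\chi_k$ from the principal units of norm one to all
principal units, trivially on those fixed by the involution. Choose
$\Gamma_k=-\bar\Gamma_k\in F_k$ with
\begin{equation}\label{eq.Gamma}
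\chi_k(1+z)=\psi(\tfrac12\Tr_{F_k/F}(\Gamma_kz))\qquad(\val z>t_k/2),
\end{equation}
and put
\[
\Gamma=\sum_k\Gamma_k,\qquad
r_{ab}=\max\{0,-\val(\Gamma_a-\Gamma_b)\},\qquad r_a=r_{a\bar a}.
\]
By genericity, $r_{ab}=0$ only if $\Gamma_a=\Gamma_b$, and $G^k$ is defined by
the vanishing of the entries with $r_{ab}\ge t_k$. We have
$r_{ac}\le\max(r_{ab},r_{bc})$ and $r_{ab}\le\max(r_a,r_b)$, with equality in
the latter if $r_a\ne r_b$.

Write $L={}^+L\times{}^0L$, where $\Gamma$ is invertible on ${}^+L$ and zero
on ${}^0L$. Then $G^0=Z_G(\Gamma)=U\times\Sp({}^0W)$ with $U$ a product of
unitary groups, and ${}^0L$ is unramified. Choose a unit $\tau=-\bar\tau$ of
${}^0L$ and set
\begin{equation}\label{eq.V}
\gamma=(\Gamma,\tau)\in{}^+L\times{}^0L,\qquad c_\theta=-c\gamma,\qquad
V=(L,\pair{\cdot,\cdot}_{c_\theta}).
\end{equation}
Let $H=\SO(V)$, and let $j_\theta\colon S\to H$ be the resulting embedding.
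The centralizer of $\Gamma$ in $H$ is $H^0=U\times\SO({}^0V)$, with the same
subgroup $U$ of $\GL({}^+L)$.

\begin{lem}\label{lem.reg}
The triple $(S,\mu^{-1},j_\theta)$ is regular for $H$, and its representation
induces to an irreducible representation $\pi_{(S,\mu^{-1},j_\theta)}$ of
$\Or(V)$. For every character $\zeta$ of $\Or(V)$, the triple
$(S,\mu\zeta,j)$ is regular, with the same $\phi_k$ and $\Gamma$.
\end{lem}

\begin{proof}
Define $H^k$ by the same vanishing conditions as $G^k$. The roots of $H$ are
the short roots of $G$, with the same coroots. So $S$ is maximally unramified
in $H^0$, and the characters $\chi_k^{-1}\circ\det_{F_k}$ of the $H^k$ give a
Howe factorization of $\mu^{-1}$, after merging any equal terms $H^k$.

The group $N_G(S)/S$ consists of the automorphisms $\alpha$ of $L$ that
commute with the involution and satisfy
$\alpha(c)/c\in\Nm_{L/L^\circ}L^\times$. The same holds for $\Or(V)$ and
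$c_\theta$. If $\alpha$ fixes $\Gamma$, then $\alpha(\gamma)/\gamma$ is a
norm, because ${}^0L$ is unramified. Hence $N_{G^0}(S)/S$ is the stabilizer
of $\Gamma$ in $N_{\Or(V)}(S)/S$. This proves the regularity of $\mu^{-1}$.
It also proves the last assertion, since $\zeta|_S$ is quadratic, hence of
depth zero, and is invariant under $N_{\Or(V)}(S)$.

Finally, suppose $\alpha\in N_{\Or(V)}(S)/S$ fixes $\mu$. Restricting to
depths $t_{d-1},\dots,t_0$ in turn, genericity shows that $\alpha$ is trivial
on $F_{d-1},\dots,F_0$. So it fixes $\Gamma$, and $\alpha=1$. Regular
supercuspidal representations determine their pairs up to conjugacy
\cite[\S3.7]{kal}, so the induced representation is irreducible.
\end{proof}

\subsection{Regular supercuspidal representations}\label{sub.yu}
Let $1_a$ be the primitive idempotents of $L\otimes\bar F$. From now on,
matrices refer to the bases $c_a^{-1/2}1_a$ of $W_{\bar F}$ and
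$c_{\theta,a}^{-1/2}1_a$ of $V_{\bar F}$. The forms pair the vectors of index
$a$ and $\bar a$ to units. The Moy--Prasad filtrations at the points $x,x'$
attached to $S$ in the buildings of $G,H$ are given by the valuations of the
entries. By tameness, conditions $\val Z_{ab}\ge f_{ab}$ and
$\val Z_{ba}>-f_{ab}$ with $f$ Galois invariant define dual lattices for the
trace form.

In $\End(W)$, and likewise in $\End(V)$, define
$\fJ\supset\fJ_+\supset\fC$ by
\begin{gather*}
\fJ:\ \val Z_{ab}\ge r_{ab}/2\text{ and }\val Z_{ab}>0,\qquad
\fJ_+:\ \val Z_{ab}>r_{ab}/2,\\
\fC:\ \val Z_{ab}>\max(r_a,r_b)/2.
\end{gather*}
The inequalities for the $r_{ab}$ show that $\fJ^2\subset\fJ_+$ and that $\fC$
is an ideal of $\fJ_+$. Yu's pro-$p$ groups are $J=G\cap(1+\fJ)$ and
$J_+=G\cap(1+\fJ_+)$. The Cayley transform $X\mapsto(1+X/2)(1-X/2)^{-1}$ maps
$\fg\cap\fJ$ onto $J$. It identifies $J/J_+$ with
$\sfP=(\fg\cap\fJ)/(\fg\cap\fJ_+)$, which is symplectic for
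$\frac12\tr(\Gamma[X,X'])$.

For $g\in1+\fJ_+$, let $g^{[k]}$ be obtained by deleting the entries with
$r_{ab}\ge t_k$, and put
\[
\vartheta(g)=\prod_k\chi_k\bigl(\det\nolimits_{F_k}(g^{[k]}\,|\,F_kL)\bigr).
\]
This is a character, because the entries of $(gg')^{[k]}-g^{[k]}g'^{[k]}$
have valuation $>t_k$. It is invariant under conjugation by $L^\times$, as a
function of the endomorphism $g$ of $L$. Since $r_a\ge t_k$ on the support of
$F_k$, \eqref{eq.Gamma} gives
\begin{equation}\label{eq.linear}
\vartheta(1+Z)=\psi(\tfrac12\tr(\Gamma Z))\qquad(Z\in\fC).
\end{equation}
The $k$-th factor equals $\phi_k$ on $G^k_{x,0+}$ and
$\psi(\frac12\tr(\Gamma_k(g-1)))$ on $G_{x,t_k/2+}$. It is therefore Yu's
character $\hat\phi_k$.

Put $K^0=S\,G^0_{x,0}=Z(G^0)\,G^0_{x,0}$ and $K=K^0J$. The construction of
\cite[\S4]{yu} and \cite[\S\S3.4, 3.7]{kal} now reads
\[
\pi=\pi_{(S,\mu,j)}=\ind_K^G(\kappa\otimes\rho).
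\]
Here $\rho$ is trivial on $J$, is the Deligne--Lusztig representation of
$\mu_0$ on $G^0_{x,0}$, and is $\mu_0$ on $Z(G^0)$. The representation
$\kappa$ acts on $\CH(\sfP)$ as follows: $J_+$ acts by $\vartheta$, an element
$g\in J$ acts by a multiple of $T(\bar g)$, and $g\in K^0$ acts by
$\prod\phi_k(g)\cdot\omega_\sfP(\Ad g)$.

The corresponding objects for $H$ carry a prime. They are built from
$-\Gamma$, $\vartheta^{-1}$, $\chi_k^{-1}$ and $\mu_0^{-1}$, and
$\pi_{(S,\mu^{-1},j_\theta)}=\ind_{K'}^{\Or(V)}(\kappa'\otimes\rho')$. As
$\gamma$ is central in $U$, the two filtrations agree on $U$. Hence
\[
K^0=K_U\times{}^0K,\quad K'^0=K_U\times{}^0K',\quad
\rho=\rho_U\otimes{}^0\rho,\quad\rho'=\rho_U^\vee\otimes{}^0\rho'.
\]

\section{Theta lifts}\label{sec.theta}

\subsection{The lattice model}
Identify $V\otimes W$ with $\BW=\Hom(V,W)$. The action is $(g,h)z=gzh^{-1}$
and the form is $\pair{z,z'}=\tr(z^*z')$, where
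$\pair{z^*y,v}_V=\pair{zv,y}_W$. Put ${}^0\BW=\Hom({}^0V,{}^0W)$, and let
${}^+\BW$ be its orthogonal complement. The matrices with entries of
valuation $\ge0$, respectively $>0$, form dual lattices
$\BW_0\supset\BW_{0+}$. Their quotient is a symplectic space
$\sfM={}^+\sfM\oplus{}^0\sfM$ over $\sfk$.

Let $\CS$ be the space of $T(\BW_{0+})$-invariants in $\omega=\omega_{V,W}$.
It is a copy of $\CH(\sfM)$. By Schur's lemma, $G_x\times H_{x'}$ acts on it
by $\lambda\,\omega_\sfM$ for a character $\lambda$.

Choose a polarization $W=A\oplus A^*$ spanned by a symplectic basis that
splits the lattice function of $x$ and is a union of bases of the $L_i$. Let
$\sfA\subset\sfM$ be the reduction of $V\otimes A$.

\begin{lem}\label{lem.lambda}
The character $\lambda$ is quadratic. If $g$ preserves $A$ and $A^*$, then
\[
\lambda(g,h)=\chi_V(\det g|A)\,\sgn\det((g,h)|\sfA).
\]
\end{lem}

\begin{proof}
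In the Schr\"odinger model $C_c^\infty(V\otimes A)$, the space $\CS$ is the
space of functions on $\sfA$, which is the Schr\"odinger model of
$\CH(\sfM)$. In both models $(g,h)$ acts by a linear substitution, multiplied
by $\chi_V(\det g|A)$ in the first and by $\sgn\det((g,h)|\sfA)$ in the
second. This gives the formula. Elements of $G_x$ that fix $A^*$ pointwise
act by the same multiplication operators in both models, so $\lambda$ is
trivial on them. By symmetry the same holds for $A$. These three kinds of
elements generate the parahoric subgroup $G_x$.
\end{proof}

Let $w\in\BW$ be multiplication by $\Gamma$. Its matrix is diagonal, with
entries of valuation $-r_a/2$ on ${}^+L$ and zero on ${}^0L$. By
\eqref{eq.V}, $w^*=-{}^+1$, where ${}^+1$ is the identity of ${}^+L$. Hence
\begin{equation}\label{eq.moment}
\pair{(g,h)w,w}=\tr({}^+1\,g\Gamma h^{-1}),\qquad
\pair{Xw-wY,w}=\tr(\Gamma X)-\tr(\Gamma Y)
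\end{equation}
for $(X,Y)\in\fg\oplus\fh$.

The spaces $\CS_z=T(z)\CS$, for $z\in\BW/\BW_0$, are the distinct eigenspaces
of $T(\BW_{0+})$. So if $B$ is the stabilizer of $w+\BW_0$ in $K\times K'$,
then
\begin{equation}\label{eq.ind}
\Ind_B^{K\times K'}\CS_w\subset\omega.
\end{equation}
Identifying $\CS_w$ with $\CS$ by $T(w)$, an element $\beta\in B$ acts by
\begin{equation}\label{eq.action}
\psi(\tfrac12\pair{\beta w,w})\;T(\beta w-w)\;\lambda(\beta)\,
\omega_\sfM(\beta).
\end{equation}
On $J\times J'$ the last two factors are trivial.

Put $B^1=B\cap(J\times J')$ and $B^0=K_U\times{}^0K\times{}^0K'$, with $K_U$
embedded diagonally. The group $B^0$ fixes $w$, and $B=B^0B^1$. Indeed,
modulo $B^0$ an element of $B$ is $(ug,h)$ with $u\in K_U$, $g\in J$,
$h\in J'$. The integrality of the entries of $ugw-wh$ with
$\Gamma_a=\Gamma_b\ne0$ forces $u\in J$.

\subsection{A Lagrangian subspace}
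Put $\sfD=(-\sfP)\oplus(-\sfP')\oplus{}^+\sfM$. For $\beta=(g,h)\in B^1$, let
$\bar\beta\in\sfD$ be the class of $(g,h,\beta w-w)$. The proof below shows
that the last component lies in ${}^+\sfM$.

\begin{lem}\label{lem.lag}
The homomorphism $\beta\mapsto\bar\beta$ maps $B^1$ onto a Lagrangian
subspace $\sfI$ of $\sfD$.
\end{lem}

\begin{proof}
If $g,h$ are the Cayley transforms of $X,Y$, then
\[
gw-wh=(1-X/2)^{-1}(Xw-wY)(1-Y/2)^{-1}.
\]
So the image of $B^1$ consists of the classes of $(X,Y,Xw-wY)$ with
$X,Y\in\fJ$ and $Xw-wY\in\BW_0$. Note that $Xw-wY\in{}^+\BW$.

Consider the symplectic $F$-space
$\BD=\fg/\fg^0\oplus\fh/\fh^0\oplus{}^+\BW$, with form
\[
-\tfrac12\tr(\Gamma[X,X'])+\tfrac12\tr(\Gamma[Y,Y'])+\pair{z,z'}.
\]
Let $\BI$ be the image of $(X,Y)\mapsto(X,Y,Xw-wY)$. For $Z,Z'$ in the Lie
algebra of $\Sp(\BW)$ one has $2\pair{Zw,Z'w}=\pair{[Z,Z']w,w}$, so $\BI$ is
isotropic by \eqref{eq.moment}. The kernel of the map is the Lie algebra of
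$U\times\Sp({}^0W)\times\SO({}^0V)$, with $U$ diagonal. Since
$\dim\fg+\dim\fh=\dim\BW$, and likewise for the depth-zero parts,
\[
\dim\BI=\dim{}^+\BW-\dim\fu,\qquad
\dim\BD=(\dim{}^+\BW-2\dim\fu)+\dim{}^+\BW.
\]
Thus $\BI$ is Lagrangian.

The lattices $\fJ$ and $\BW_0$ define a lattice $\BD_0\subset\BD$. As
$[\Gamma,X]_{ab}=(\Gamma_a-\Gamma_b)X_{ab}$, its dual is the lattice
$\BD_{0+}$ defined by $\fJ_+$ and $\BW_{0+}$, and $\BD_0/\BD_{0+}=\sfD$. The
lattice $(\BI\cap\BD_0)+\BD_{0+}$ has dual $(\BI+\BD_{0+})\cap\BD_0$, which is
itself. So $\BI\cap\BD_0$ reduces to a Lagrangian subspace of $\sfD$.

It remains to see that every element of $\BI\cap\BD_0$ comes from a pair
$X,Y\in\fJ$. Subtracting an element of the kernel, we may assume that the
$\fh^0$-component of $Y$ is zero and that the $\fg^0$-component of $X$ lies in
$\fu$. For $\Gamma_a=\Gamma_b\ne0$, the integrality of $Xw-wY$ then gives
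$\val X_{ab}\ge r_b/2>0$, as required.
\end{proof}

\begin{lem}\label{lem.char}
If $\beta=(g,h)\in B^1$ and $\bar\beta=0$, then $\beta$ acts on $\CS_w$ by
$\vartheta(g)\vartheta(h)^{-1}$.
\end{lem}

\begin{proof}
By \eqref{eq.action}, $\beta$ acts by $\psi(\frac12\pair{\beta w,w})$, so we
are comparing two characters of the kernel. The elements $(g,1)$ and $(1,h)$
with $g,h\in1+\fC$ lie in the kernel, and on them the characters agree by
\eqref{eq.linear} and \eqref{eq.moment}.

In general, let $g,h$ be the Cayley transforms of $X,Y\in\fJ_+$. Deleting the
entries of $X,Y$ with $r_a\ne r_b$ changes $X,Y$ by elements of the ideal
$\fC$, hence $g,h$ by factors in $1+\fC$. So we may assume that $g$ and $h$
have no such entries. Neither character then depends on the components on
${}^0L$, and we may work on ${}^+L$. There $h_1=\Gamma h\Gamma^{-1}$ lies in
$1+\fJ_+\subset\End(W)$, and $\vartheta(h_1)=\vartheta(h)$. The condition
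$\beta w-w\in\BW_{0+}$ says that $gh_1^{-1}\in1+\fC$. Since $\tr\Gamma=0$,
\[
\vartheta(g)\vartheta(h)^{-1}=\psi(\tfrac12\tr(\Gamma gh_1^{-1}))
=\psi(\tfrac12\tr(g\Gamma h^{-1}))=\psi(\tfrac12\pair{\beta w,w}).\qedhere
\]
\end{proof}

We have $\kappa^\vee\otimes\kappa'^\vee\otimes\CS_w
=\CH(\sfD)\otimes\CH({}^0\sfM)$. An element $\beta\in B^1$ acts on the first
factor only, by a multiple of $T(\bar\beta)$, and trivially if
$\bar\beta=0$. By Lemma \ref{lem.lag} and (F1), the invariants in $\CH(\sfD)$
form a line $\CL$. The characters $\phi_k$ and $\phi'_k$ cancel on $B^0$, so
$B^0$ acts by $\lambda\,\omega_\sfD\otimes\omega_{{}^0\sfM}$. Therefore
\begin{equation}\label{eq.hom}
\Hom_{B^1}(\kappa\otimes\kappa',\CS_w)\cong
\epsilon\otimes\omega_{{}^0\sfM}
\end{equation}
as $B^0$-modules, where $\epsilon$ is the character by which
$\lambda\,\omega_\sfD$ acts on $\CL$.

\subsection{Occurrence}

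\begin{lem}\label{lem.sign}
For $(g,h)\in B^0$ we have $\epsilon(g,h)=\xi(h)$.
\end{lem}

\begin{proof}
Both sides are trivial on the pro-$p$ radical of $B^0$. As $|\sfk|\ge5$, a
character of a connected reductive group over $\sfk$ is determined on a
maximal torus. So it suffices to take $\beta\in B^0\cap(S\times S)$ of order
prime to $p$, supported on a single $L_i$. By (F1),
\[
\epsilon(\beta)=\lambda(\beta)\,\sgn\det(\beta|\sfI).
\]

Suppose first that $L_i/L_i^\circ$ is unramified. These $\beta$ are the
rational points of an anisotropic $\sfk$-torus, the reduction of an
unramified subtorus of $S\times S$ that fixes $w$. It acts algebraically on
$\sfI$ and $\sfA$ when restricted to the groups preserving them, since these
spaces are compatible with unramified base change. Thus $\det(\cdot|\sfI)$ is
a rational character of this torus. Also $\lambda$ is $\sgn$ composed with a
rational character: on $H_{x'}$ by Lemma \ref{lem.lambda}, and on $G_x$
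because it is a quadratic character of a product of finite symplectic and
general linear groups. An anisotropic torus has no nontrivial rational
character, so $\epsilon(\beta)=1$. Moreover $h=z/\bar z$ for a unit $z$, so
$\spin h=\Nm_{L/F}z$ is a unit and $\xi(h)=1$.

Suppose now that $L_i/L_i^\circ$ is ramified. Then $L_i\subset{}^+L$, and we
may take $g=h$ equal to $-1$ on $L_i$ and to $1$ elsewhere. Put
$2n_l=[L_l:F]$ and $v_l=\val\Nm_{L_l/F}(\gamma_l)$. The determinant of the
quadratic space $L_l$ has valuation congruent to $v_l$ modulo $2$. Hence
\[
\chi_V(-1)=\sgn(-1)^{\sum v_l},\qquad\xi(h)=\sgn(-1)^{nv_i}.
\]
Let $m(\cdot)$ denote the dimension of the $(-1)$-eigenspace of $\beta$. As
$\sfA$ and $\sfI$ are Lagrangian, $2m(\sfA)=m(\sfM)$ and
$2m(\sfI)=m(\sfP)+m(\sfP')+m(\sfM)$, and $m(\sfM)$ is even. By Lemma
\ref{lem.lambda}, $\epsilon(\beta)$ is therefore $\sgn(-1)$ raised to the
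power
\begin{equation}\label{eq.exp}
n_i\sum_lv_l+\tfrac12\bigl(m(\sfP)+m(\sfP')\bigr).
\end{equation}

The $(-1)$-eigenspaces of $\sfP,\sfP'$ are sums over $l\ne i$ of symplectic
spaces $\sfP_l,\sfP'_l$, which are subquotients of
$\Hom(L_l,L_i)\cong L_i\otimes L_l$. By tameness, all field factors of this
algebra have the same ramification index $e$. It divides $2n_in_l$, and the
residue degrees add up to $4n_in_l/e$. The factor containing the entry
$(a,b)$ contributes its residue degree to $\dim\sfP_l$ if $r_{ab}>0$ and the
integer $e(r_{ab}-\val(c_a/c_b))$ is even, and contributes nothing otherwise.
The same rule holds for $\sfP'_l$ with $c_\theta$ in place of $c$. The two
integers differ by
\[
\delta=e\val(\gamma_a/\gamma_b)=e\,(v_i/2n_i-v_l/2n_l).
\]
If $\delta$ is even, $\sfP_l$ and $\sfP'_l$ have the same even dimension. If
$\delta$ is odd, then $r_{ab}>0$ and each factor contributes to exactly one
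of them. In both cases
\[
\tfrac12(\dim\sfP_l+\dim\sfP'_l)\equiv\delta\cdot2n_in_l/e
=n_lv_i-n_iv_l\pmod2.
\]
Summing over $l\ne i$ shows that \eqref{eq.exp} is congruent to $nv_i$.
\end{proof}

\begin{prop}\label{prop.occur}
The representation $\pi\otimes\pi_{(S,\mu^{-1},j_\theta)}$ is a quotient of
$\omega_{V,W}\otimes\xi$.
\end{prop}

\begin{proof}
By \eqref{eq.hom} and Lemma \ref{lem.sign},
\begin{multline*}
\Hom_B(\kappa\otimes\rho\otimes\kappa'\otimes\rho',\CS_w\otimes\xi)\\
=\Hom_{K_U}(\rho_U\otimes\rho_U^\vee,\mathbf1)\otimes
\Hom_{{}^0K\times{}^0K'}({}^0\rho\otimes{}^0\rho',\omega_{{}^0\sfM}).
\end{multline*}
The first factor is nonzero. For the second, sort the fields
$L_i\subset{}^0L$ by the parity of $\val c_i$, which equals that of
$\val c_{\theta,i}$. This gives
${}^0\sfM=(\sfV_1\otimes\sfW_1)\oplus(\sfV_2\otimes\sfW_2)$, where $\sfV_k$ and
$\sfW_k$ are both the product of the residue fields in the $k$-th class. The
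groups ${}^0K$ and ${}^0K'$ act through $\prod\Sp(\sfW_k)$ and
$\prod\SO(\sfV_k)$, so the second factor is nonzero by (F2).

By \eqref{eq.ind} and Frobenius reciprocity, first for $B$ and then for
$K\times K'$, the representation $\pi\otimes\pi_{(S,\mu^{-1},j_\theta)}$
embeds in $\omega\otimes\xi$. It is supercuspidal, so it is a direct summand.
\end{proof}

\begin{cor}\label{cor.twist}
No twist of $\pi_{(S,\mu^{-1},j_\theta)}$ by a character of $\Or(V)$ is a
quotient of $\omega_{V,W^\flat}$.
\end{cor}

\begin{proof}
Let $\zeta$ be a character of $\Or(V)$. Replacing $\mu$ by $\mu\zeta$ is
allowed by Lemma \ref{lem.reg}. It leaves $V$ and $\kappa'$ unchanged and
multiplies $\rho'$ by $\zeta$. By Proposition \ref{prop.occur}, every twist
therefore corresponds in $\omega_{V,W}$ to a supercuspidal representation of
$\Sp(W)$. By (T1), this is its first occurrence.
\end{proof}

\subsection{Coinvariants for non-split spaces}\label{sub.nonsplit}
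The next statement is independent of the preceding ones. Its proof is a count
of exponents of a standard kind; lifts of non-tempered representations are
described in general in \cite{bh}.

\begin{prop}\label{prop.nonsplit}
Let $\BV$ be a non-split quadratic space of dimension $4n$. There is a
character $\zeta$ of $\Or(\BV)$ such that $R(\BV,W)\otimes\zeta$ is a quotient
of $\omega_{\BV,W^\flat}$.
\end{prop}

\begin{proof}
If $\chi=\chi_\BV$ is trivial, then $R(\BV,W)=0$ by (T3), since the first
occurrence in the split tower is in dimension $0$. Assume $\chi\ne1$. Let
$\BV_r$ be the space of dimension $2r+2$ in the tower of $\BV$, let $W_a$ be
symplectic of dimension $2a$, and put $R_{a,b}=R(\BV_{a+b},W_a)$. The two
towers of discriminant $\chi$ differ by scaling the form, which does not
affect coinvariants. So (T3) shows that $R_{a,b}\ne0$ exactly when $b\ge0$.
We prove that $R_{a,b}$ is a twist of $R_{b,a}$ for $a,b\ge0$. The case
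$(a,b)=(n,n-1)$ gives the proposition.

Let $r=a+b\ge1$, and let $\mathrm J$ be the normalized Jacquet functor for the
Levi subgroup $\GL_1\times\Or(\BV_{r-1})$. By Kudla's filtration
\cite[Theorem 2.8]{kud}, $\mathrm J(\omega_{\BV_r,W_a})$ has two pieces. They
come from the orbits $W_a\smallsetminus\{0\}$ and $\{0\}$ in the mixed model
$C_c^\infty(W_a)\otimes\omega_{\BV_{r-1},W_a}$. Their $\Sp(W_a)$-coinvariants
are $R_{a-1,b}$ and $R_{a,b-1}$. Before normalization by $|t|^{-r}$, an
element $t\in\GL_1$ acts on them by $\chi(t)|t|^{r-a}$ and by $|t|^a$. We get
an exact sequence
\[
\chi|\cdot|^{-a}\otimes R_{a-1,b}\longrightarrow\mathrm J(R_{a,b})
\longrightarrow|\cdot|^{-b}\otimes R_{a,b-1}\longrightarrow0,
\]
whose first term is absent if $a=0$. By induction, the Jacquet module of
$R_{a,b}$ for the minimal Levi subgroup $\GL_1^r\times\Or(\BV_0)$ is
multiplicity free and trivial on $\Or(\BV_0)$. Its constituents are among the
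shuffles of
\[
(\chi|\cdot|^{-a},\dots,\chi|\cdot|^{-1})\quad\text{and}\quad
(|\cdot|^{-b},\dots,|\cdot|^{-1}).
\]
By (T2), each irreducible subquotient has at least one shuffle in its Jacquet
module. The principal series $\chi|\cdot|^{u}\times|\cdot|^{v}$ of $\GL_2$ is
irreducible for all real $u,v$. So adjacent entries from different strings
can be exchanged, and the subquotient has all the shuffles. Hence $R_{a,b}$
is irreducible.

The spinor norms of the reflections of $\BV_0$ lie in one coset of
$\ker\chi$. So one of $\chi\circ\spin$ and $(\chi\circ\spin)\det$ is trivial
on $\Or(\BV_0)$; call it $\zeta$. It equals $\chi$ on each $\GL_1$. Thus
$R_{a,b}\otimes\zeta$ and $R_{b,a}$ have the same minimal Jacquet module. By
Frobenius reciprocity, both embed in the principal series induced from a
shuffle whose exponents are non-decreasing. These exponents are negative, and
$1\times\chi$ is irreducible. By the Langlands classification, this principal
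series has a unique irreducible submodule under $\SO(\BV_r)$, hence under
$\Or(\BV_r)$. So $R_{a,b}\otimes\zeta\cong R_{b,a}$.
\end{proof}

\subsection{The correspondence}

\begin{thm}\label{thm.theta}
Let $\pi=\pi_{(S,\mu,j)}$ be a regular supercuspidal representation of
$\Sp(W)$, with $(S,j)$ given by $(L,L^\circ,c)$. Up to isometry, exactly one
quadratic space $V$ of dimension $2n$ satisfies $\theta_{V,W,\psi}(\pi)\ne0$.
Moreover,
\begin{enumerate}
\item $V\cong(L,\pair{\cdot,\cdot}_{c_\theta})$, with $c_\theta$ as in
\eqref{eq.V};
\item $\theta_{V,W,\psi}(\pi)$ is the regular supercuspidal representation
$\pi_{(S,\mu^{-1},j_\theta)}$;
\item $(S,j_\theta)$ is given by $(L,L^\circ,c_\theta)$.
\end{enumerate}
\end{thm}

\begin{proof}
Everything except uniqueness follows from Lemma \ref{lem.reg}, Proposition
\ref{prop.occur} and (T1). Put $\pi'=\pi_{(S,\mu^{-1},j_\theta)}\otimes\xi$,
and suppose that $\pi$ is also a quotient of $\omega_{V_1,W}$ with
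$\dim V_1=2n$. By complex conjugation, $\pi^\vee$ is a quotient of
$\omega_{-V_1,W}$. For $\BV=V\oplus(-V_1)$ we get surjections
\[
\omega_{\BV,W}=\omega_{V,W}\otimes\omega_{-V_1,W}\longrightarrow
\pi'\otimes\pi\otimes\pi^\vee\longrightarrow\pi',
\]
so $\pi'$ is an $\Or(V)$-quotient of $R(\BV,W)$. If $\BV$ were not split,
Proposition \ref{prop.nonsplit} would make a twist of $\pi'$ a quotient of
$\omega_{\BV,W^\flat}$. As an $\Or(V)$-module, the latter is a sum of copies
of $\omega_{V,W^\flat}$, so this contradicts Corollary \ref{cor.twist}. Hence
$\BV$ is split, and $V_1\cong V$ by Witt's theorem.
\end{proof}

\begin{rem}\label{rem.norm}
(a) For the linear splitting, the lift is
$\pi_{(S,\mu^{-1},j_\theta)}\otimes\xi$. Some twist is unavoidable. Both $\pi$
and $\pi_{(S,\mu^{-1},j_\theta)}$ have central sign $\mu(-1)$, whereas the
central elements $-1$ of the two groups act on $\omega_{V,W}$ by operators
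that differ by $\chi_V(-1)^n$.

(b) On ${}^+L$, \eqref{eq.V} is the formula of \cite{zha}. On ${}^0L$ it is
equivalent to $c\tau$, whereas \cite{zha} prints $c\tau\varpi$ with $\varpi$
a uniformizer. Replacing $\psi$ by $\psi(\varpi\,\cdot)$ divides both
$\Gamma$ and $c_\theta$ by $\varpi$, and turns our formula into the printed
one. So the printed formula holds when the largest ideal in $\ker\psi$ is
$\fo$, and the factor $\varpi$ must be dropped when it is $\fp$.
\end{rem}

\section{Distinction}\label{sec.dist}

Let $E/F$ be any quadratic field extension, and let $\iota\in E^\times$ have
trace zero. Let $\psi$ be a nontrivial Galois invariant additive character of
$E$. Then $\psi=\psi_F\circ\Tr_{E/F}$ for a character $\psi_F$ of $F$. Put
$\psi_\iota(y)=\psi(\iota^{-1}y)$ and $\FW=W\otimes_FE$.

For a quadratic space $\FV$ of dimension $2n$ over $E$, let $\BV$ be the
underlying $F$-space, with the form
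$\Tr_{E/F}(\iota^{-1}\pair{\cdot,\cdot}_\FV)$. The Schr\"odinger models show
that $\omega_{\FV,\FW}$, formed with $\psi_\iota$, and $\omega_{\BV,W}$, formed
with $\psi_F$, agree on $\Sp(W)\times\Or(\FV)$. The same holds for $W^\flat$.

\subsection{Isotropic subspaces}

\begin{lem}\label{lem.iso}
Assume that $\FV$ is not a hyperbolic plane, and let $\Lambda\subset\BV$ be
isotropic of dimension $2n$. Either $\Lambda$ is an $F$-structure of the
quadratic space $\FV$, or $\Lambda$ is preserved by the unipotent radical of a
proper parabolic subgroup of $\SO(\FV)$.
\end{lem}

\begin{proof}
The form of $\FV$ is $F$-valued on $\Lambda$. Put
$\Lambda_0=\Lambda\cap\iota\Lambda$, an $E$-subspace. If $\Lambda_0=0$, then
$\FV=\Lambda\otimes_FE$. In any case $\pair{\Lambda_0,\Lambda}_\FV$ lies in
$F\cap\iota F=0$, so $\Lambda_0\subset\Lambda\subset\Lambda_0^\perp$. If
$\Lambda_0\ne0$, its stabilizer is a proper parabolic subgroup. The unipotent
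radical acts trivially on $\Lambda_0^\perp/\Lambda_0$, and so preserves
$\Lambda$.
\end{proof}

\subsection{Theta lifts and distinction}

\begin{thm}\label{thm.dist}
Let $\pi$ be a regular supercuspidal representation of $\Sp(\FW)$ with
$\Hom_{\Sp(W)}(\pi,\mathbf1)\ne0$. Let $\FV$ be the quadratic space of
dimension $2n$ over $E$ with $\theta_{\FV,\FW,\psi_\iota}(\pi)\ne0$. Then
$\FV$ has an $F$-structure $V$ such that
\[
\Hom_{\Or(V)}\bigl(\theta_{\FV,\FW,\psi_\iota}(\pi),\mathbf1\bigr)\ne0.
\]
\end{thm}

\begin{proof}
Apply Theorem \ref{thm.theta} over $E$, and put
$\pi'=\theta_{\FV,\FW,\psi_\iota}(\pi)\otimes\xi$. Compose
$\omega_{\FV,\FW}\to\pi\otimes\pi'$ with a nonzero $\Sp(W)$-invariant
functional on $\pi$. This shows that $\pi'$ is an $\Or(\FV)$-quotient of
$R(\BV,W)$. If $\BV$ were not split, Proposition \ref{prop.nonsplit} would
make a twist of $\pi'$ a quotient of
$\omega_{\BV,W^\flat}=\omega_{\FV,W^\flat\otimes E}$, contrary to Corollary
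\ref{cor.twist}. So $\BV$ is split.

Since $\SO(\FV)$ has an elliptic maximal torus that is compact, $\FV$ is not a
hyperbolic plane and the supercuspidal representation $\pi'$ is projective.
It therefore embeds in $R(\BV,W)$. By (T4), some $I_\Lambda$ is nonzero on
$\pi'$. An element $h$ preserving $\Lambda$ multiplies $I_\Lambda$ by
$|\det(h|\Lambda)|^n$. In the second case of Lemma \ref{lem.iso}, $I_\Lambda$
would thus be invariant under a unipotent radical, which is impossible for
the supercuspidal $\pi'$. Hence $V=\Lambda$ is an $F$-structure, and
$I_\Lambda$ is $\Or(V)$-invariant. Finally $\xi$ is trivial on $\Or(V)$,
because the Hilbert symbol of $E$ is trivial on $F^\times\times F^\times$.
\end{proof}

\begin{rem}\label{rem.psi}
For $E/F$ unramified, Theorem \ref{thm.dist} is \cite[Theorem 4.4]{zha}. The
invariance of $\psi$ is used there implicitly, when $\gamma$ is taken to be
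anti-invariant under the Galois involution. For an arbitrary additive
character, the theorem holds after scaling the form of $\FV$, which does not
change $\Or(\FV)$. The scaling cannot be omitted. For $n=1$ and $E/F$
unramified, the only anisotropic plane with an $F$-structure is
$\pair{1,\varpi}$, where $\varpi$ is a uniformizer of $F$. Its multiple by a
non-square unit of $E$ has no $F$-structure.
\end{rem}

\end{document}
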